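\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[Quasi-log structures of semi-log canonical pairs]
{On quasi-log structures of analytic semi-log canonical pairs:
a proof without pinch points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Fujino's theorem that a complex analytic
semi-log canonical pair carries a natural quasi-log structure.
The quasi-log resolution comes from one blow-up and one log resolution.
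An identity of logarithmic forms replaces the theory of partial
resolution with pinch points. We also show by an example that the global
embeddedness of the resolution needs a hypothesis on the base, which is
implicit in the original proof. All the other assertions hold over any base.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Our aim is to simplify the proof that semi-log canonical pairs fit into
Ambro's theory of quasi-log structures \cite{ambro}. Fujino proved this
for quasi-projective pairs in \cite[Theorem 1.2]{fujino-slc}, and for
complex analytic pairs in \cite[Theorems 1.7 and 10.1]{fujino-analytic}.
It yields the vanishing, basepoint-free, and cone theorems for such pairs.
For a recent application, see \cite{landi}. Here is the statement.

\begin{thm}[Semi-log canonical pairs]\label{thm-main}
Let $(X,\Delta)$ be a semi-log canonical pair, where $\Delta$ is an
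$\mathbb R$-divisor, and let $\pi\colon X\to S$ be a projective morphism
of complex analytic spaces. Replace $S$ with any relatively compact open
subset. Then there is a projective surjective morphism
$f\colon (Y,B_Y)\to X$ from an analytic simple normal crossing pair
with the following properties.
\begin{itemize}
\item[(1)] $B_Y$ is a globally $\mathbb R$-Cartier subboundary, and
$K_Y+B_Y\sim_{\mathbb R}f^*(K_X+\Delta)$.
\item[(2)] The natural map
$\mathcal O_X\to f_*\mathcal O_Y(\lceil -(B_Y^{<1})\rceil)$ is an isomorphism.
\item[(3)] The images of the strata of $(Y,B_Y)$ are exactly the
irreducible components of $X$ and the semi-log canonical centers of
$(X,\Delta)$.
\item[(4)] If no irreducible component of $X$ intersects itself in
codimension one, then $f$ is bimeromorphic.
\item[(5)] If the original base $S$ is Stein, then $(Y,B_Y)$ is globally
embedded.
\end{itemize}
\end{thm}

A globally embedded pair satisfying (1)--(3) is precisely a quasi-log
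structure on $[X,K_X+\Delta]$, in the sense of
\cite[Definition 1.1]{fujino-analytic}, whose non-qlc locus is empty and
whose qlc centers are the semi-log canonical centers.

Theorem \ref{thm-main} differs from the statement printed in
\cite{fujino-analytic} in one respect: there, (5) is asserted for every $S$.
Step 2 of the proof given there chooses global generators of a twisted
ideal sheaf on $S\times \mathbb P^N$. This can be done when $S$ is Stein,
but not in general. In fact the unrestricted assertion is false.

\begin{thm}[Non-Stein bases]\label{thm-example}
There are a simple normal crossing threefold $X$, a projective morphism
$\pi\colon X\to S=\mathbb C^3\setminus\{0\}$, and a relatively compact open
subset $U\subset S$ such that no simple normal crossing divisor on a complex
manifold admits a projective surjective morphism with connected fibers to
$\pi^{-1}(U)$. In particular, no globally embedded pair satisfies
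{\rm(2)} over $U$.
\end{thm}

Applications that are local on the base are not affected. Neither is the
case of a projective base, since $S$ can then be replaced with a point.
Theorem \ref{thm-example} serves only to justify the hypothesis in (5).
It is not used in the proof of Theorem \ref{thm-main}.

\begin{rem}[Comparison with the earlier proofs]\label{rem-compare}
The only earlier proofs known to us are those of \cite{fujino-slc} and
\cite{fujino-analytic}, which share one plan. In \cite{fujino-analytic},
$f$ is a composite of five modifications. Two of them come from the theorem
of Koll\'ar and Bierstone--Milman on resolution up to pinch points
(\cite[Theorem 1.18]{bm-minimal}). They prepare $X$ so that the blow-up of
its self-intersection locus can be computed in charts
(\cite[Lemma 4.4]{fujino-slc}). Property (2) is then followed through the
whole tower.

We do not prepare $X$ at all. We blow up the double locus first, ignore
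what happens away from its general points, and take a log resolution.
Properties (1)--(3) are checked once, on the final model. The only thing
to control is the exceptional divisor $E$ over the double locus.
After a base change of degree two, the pluricanonical form induced on $E$
is $\eta\wedge(dt/t)^{\otimes m}$, where $\eta$ comes from the normalization
of $X$. So $E$ can create neither worse poles nor new centers. This makes
both the pinch point theorem and the computation at pinch points unnecessary.

The choice of an ambient space by general hypersurface sections, the use
of the reduced total transform under the blow-up of the double locus, and
the use of the $S_2$ condition are taken from Fujino's proofs.
The comparison of $E$ with its double section is modeled on Koll\'ar's
$\mathbb P^1$-links (\cite[Section 4.4]{kollar}). The description of the
total transform without an ambient space is a variant of Knudsen's
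stabilization of nodal curves \cite{knudsen}.
\end{rem}

The identity of forms is already visible in the simplest case.

\begin{ex}
Let $X=\{x^2=y^2z\}\subset\mathbb C^3$ and blow up the $z$-axis. In the
chart $x=sy$, the reduced total transform is $\{y(s^2-z)=0\}$. The standard
generator of $\omega_X$ induces $\pm\, dz\wedge ds/(s^2-z)$ on $E=\{y=0\}$.
With $z=w^2$ and $t=(s-w)/(s+w)$, this form becomes $\pm\, dw\wedge dt/t$.
\end{ex}

Section \ref{sec2} fixes the terminology and states the resolution theorem
we use. Theorem \ref{thm-main} is proved in Section \ref{sec3}, and
Theorem \ref{thm-example} in Section \ref{sec4}.

Complex analytic spaces are Hausdorff and second-countable. When a
relatively compact open subset has been chosen, we work over a neighborhood
of its closure and shrink this neighborhood finitely many times without
comment. In particular, composites of projective morphisms are projective.

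\section{Preliminaries}\label{sec2}

We follow the terminology of \cite{fujino-analytic}.

\begin{say}[Semi-log canonical pairs]\label{say-slc}
Let $X$ be reduced, equidimensional, $S_2$, and normal crossing in
codimension one. Let $\Delta$ be an effective $\mathbb R$-divisor with no
component in $\Sing X$ such that $K_X+\Delta$ is $\mathbb R$-Cartier.
On the normalization $\nu\colon X^\nu\to X$, write
$K_{X^\nu}+\Theta=\nu^*(K_X+\Delta)$. The pair $(X,\Delta)$ is
\emph{semi-log canonical} if $(X^\nu,\Theta)$ is log canonical. Its
\emph{semi-log canonical centers} are the images of the log canonical
centers of $(X^\nu,\Theta)$. These centers and the irreducible components
of $X$ are the \emph{slc strata}.

Near a compact set, the divisors $\Delta'$ supported in $\Supp\Delta$ for
which $K_X+\Delta'$ is $\mathbb R$-Cartier form an affine space defined
over $\mathbb Q$. So there is a finite convex combination
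\begin{equation}\label{eq-convex}
\Delta=\sum_k r_k\Delta_k
\end{equation}
of $\mathbb Q$-divisors supported in $\Supp \Delta$ with every
$K_X+\Delta_k$ $\mathbb Q$-Cartier. In this way $K_X+\Delta$ defines an
element of $\Pic(X)\otimes_{\mathbb Z}\mathbb R$.
\end{say}

\begin{say}[Simple normal crossing pairs]\label{say-snc}
We abbreviate ``simple normal crossing'' to snc. An \emph{analytic snc pair}
$(Y,B_Y)$ is locally of the form
\begin{equation}\label{eq-snc}
Y=\{x_1\cdots x_k=0\},\qquad B_Y=\sum_j b_j\{y_j=0\}|_Y,
\end{equation}
where $(x,y)$ are coordinates on a manifold, and the irreducible components
of $Y$ and $B_Y$ are required to be smooth. We call $Y$ an \emph{snc space}.
The pair is \emph{globally embedded} if $Y$ is a divisor on a manifold $M$
and $B_Y=B|_Y$, where $B$ and $Y$ have no common components and
$Y\cup\Supp B$ is an snc divisor. We call $B_Y$ a \emph{subboundary} if all
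its coefficients are at most one.

On the normalization $Y^\nu$, let $\Xi$ be the sum of the conductor and the
pull-back of $B_Y$. The \emph{strata} of $(Y,B_Y)$ are the components of
$Y$ and the images of the components of intersections of components of
$\Xi^{=1}$. By \eqref{eq-snc}, no stratum of $(Y,0)$ lies in $\Supp B_Y$.
\end{say}

We need resolution of singularities only in its usual form that preserves
the snc locus, due to Szab\'o \cite{szabo} and Bierstone--Milman
\cite[Section 12]{bm-canonical}. The earlier proofs use this form as well.
Part (i) below is enough when $S$ is Stein.

\begin{thm}[Log resolution]\label{thm-res}
Let $W$ be a reduced equidimensional complex analytic space and let
$\Sigma\subset W$ be a nowhere dense closed analytic subset. In each of the
following situations there is, over any relatively compact open subset, a
projective bimeromorphic morphism $g\colon W'\to W$ which is an isomorphism
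over $W\setminus\Sigma$ and has the stated property.
\begin{itemize}
\item[(i)] Suppose that $W\setminus\Sigma$ is smooth and that
$H\supset\Sigma$ is a closed analytic subset such that $H\setminus\Sigma$
is an snc divisor. Then $W'$ is smooth, and $g^{-1}(H)$ and
$g^{-1}(\Sigma)$ are snc divisors.
\item[(ii)] Suppose that $W\setminus\Sigma$ is an snc space. Then
$(W',g^{-1}(\Sigma))$ is an analytic snc pair.
\end{itemize}
All inverse images carry the reduced structure.
\end{thm}

\begin{proof}
For (i), blow up $\Sigma$, resolve the singularities, and take a log
resolution of the inverse image of $H$ that is an isomorphism over its snc
locus (\cite[Section 3 and Remark 1.6]{bm-minimal}).

For the algebraic version of (ii), see \cite{bv}. In the analytic case,
\cite[Theorem 1.4 and Remark 1.6]{bm-minimal} turns $W$ into an snc space
by blow-ups that preserve its snc locus. It remains to principalize the
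ideal $\mathcal J$ of $\Sigma$, which we do stratum by stratum. Start with
$F=0$, and let $N$ be a minimal stratum of $W$ meeting the zero set of
$\mathcal J$. Resolve the marked ideal $(\mathcal J\mathcal O_N,1)$ with
boundary $F|_N$ (\cite[Theorem 1.3]{bm-functorial}, which also holds for
analytic spaces). The centers are smooth, lie in the zero set of
$\mathcal J$, and have normal crossings with $F|_N$. They miss the smaller
strata. Blow them up on $W$, each time adding the exceptional divisor to
$F$ and dividing $\mathcal J$ by its ideal. Then $(W,F)$ remains an snc
pair, and the zero set of $\mathcal J$ meets fewer strata of $W$.
Repeat until $\mathcal J=\mathcal O_W$.
\end{proof}

\section{Quasi-log structures of semi-log canonical pairs}\label{sec3}

We construct $f$ in Steps \ref{step1} and \ref{step2}. Step \ref{step3}
contains the key identity, and the remaining steps read off (1)--(5).

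\begin{proof}[Proof of Theorem \ref{thm-main}]
Put $n=\dim X$. Let $D$ be the reduced union of the $(n-1)$-dimensional
components of $\Sing X$. Choose a closed analytic subset
$T\supset\Supp\Delta$, containing no component of $X$ or $D$, such that
$X^0:=X\setminus T$ has only smooth points and double normal crossing points.
Any such $T$ will do. A superscript $0$ denotes the part lying over $X^0$.

\begin{step}[The model over $X^0$]\label{step1}
Under the hypothesis of (4), $X^0$ is an snc space, and we put $Y^0=X^0$.
Otherwise we put $Y^0=\mathbb P(\mathcal I_D|_{X^0})$, where
$\mathcal I_D\subset\mathcal O_X$ is the ideal of $D$. Where
$X=\{xy=0\}\subset\mathbb C^{n+1}$, this is
\[
\{yu=xv=0\}\subset\mathbb C^{n+1}\times\mathbb P^1_{[u:v]},
\]
the reduced total transform of $X$ in the blow-up $\{yu=xv\}$ of
$\mathbb C^{n+1}$ along $D$. Thus $Y^0$ is the snc space formed by the
normalization of $X^0$ and a $\mathbb P^1$-bundle over $D^0$. They meet
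along an \'etale double cover of $D^0$.

In both cases the projection $f\colon Y^0\to X^0$ satisfies
\begin{equation}\label{eq-open}
f_*\mathcal O_{Y^0}=\mathcal O_{X^0},\qquad f^*\omega_{X^0}=\omega_{Y^0}.
\end{equation}
Indeed, a function on $Y^0$ is constant on each $\mathbb P^1$, so its values
on the two branches agree along $D^0$. The second identity follows from
$\frac{dx}{x}\wedge\frac{dy}{y}=\frac{dx}{x}\wedge\frac{dv}{v}$ in the chart
$y=xv$. These local isomorphisms are the identity over $X^0\setminus D$,
so they glue by the first identity.
\end{step}

\begin{step}[One log resolution]\label{step2}
We extend $Y^0\to X^0$ to a projective morphism $f\colon Y\to X$ such that
$(Y,F)$ is an analytic snc pair, where $F=f^{-1}(T)$ is taken reduced.

For general $S$, apply Theorem \ref{thm-res} (ii) to the closure $W$ of
$Y^0$ in $X$ or in $\mathbb P(\mathcal I_D)$, with $\Sigma=W\setminus Y^0$.

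For Stein $S$, we resolve inside an ambient space instead. After shrinking,
$X$ is a closed subspace of $\Omega\times\mathbb P^N$ of some codimension
$c\geq1$, where $\Omega$ is a polydisc, and $\mathcal I_X(d)$ is generated
by finitely many global sections for some $d$. Pick a point of $X^0$ on each
component of $X$ and of $D$. At these points $X$ has embedding dimension at
most $n+1$. Hence $c-1$ very general linear combinations of the generators
have independent differentials at all of them. Let $V$ be the reduced union
of those components of their zero set that pass through a chosen point.
Then $V$ contains $X$, has pure dimension $n+1$, and is smooth at the chosen
points. So we may enlarge $T$ to contain $X\cap\Sing V$.

Let $W=V$ under the hypothesis of (4), and let $W$ be the blow-up of $V$
along $D$ otherwise. Let $H$ and $\Sigma$ be the inverse images in $W$ of
$X\cup\Sing V$ and $T\cup\Sing V$. Then $H\setminus\Sigma=Y^0$ by
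Step \ref{step1}. Theorem \ref{thm-res} (i) gives $g\colon M\to W$, and we
let $Y$ be the closure of $Y^0$ in $M$. Here $F=F_M|_Y$ with
$F_M=g^{-1}(\Sigma)$, so $(Y,F)$ is globally embedded.

In both constructions $f$ is surjective and (4) holds. Write $Y=Y'\cup E$,
where $E$ is the union of the components mapped into $D$, and $Y'$ is the
union of the others. The normalization of $Y'$ is a resolution of $X^\nu$.
Under the hypothesis of (4), $E$ is empty. Otherwise $Y'$ and $E$ are smooth
and meet transversally along a smooth divisor $G$. This holds over $X^0$ by
Step \ref{step1}, and then everywhere because no stratum of $Y$ lies in $F$.
\end{step}

\begin{step}[The form on $E$]\label{step3}
Suppose for now that $\mathcal L=\mathcal O_X(m(K_X+\Delta))$ is a line
bundle for an even integer $m>0$. Let $\sigma$ be a local generator. By
\eqref{eq-open}, $f^*\sigma$ is a generator of $\omega_Y^{\otimes m}$
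outside $F$. On $Y'$ it is the usual pull-back of a pluricanonical form,
so it is meromorphic. Let $\eta$ be its residue along $G$. The restriction
$\sigma_E$ of $f^*\sigma$ to $E^0$ generates $\omega_E(G)^{\otimes m}$.
Since $m$ is even, its residue is also $\eta$.

The $\mathbb P^1$-bundle $E^0\times_XG^0\to G^0$ has two disjoint sections:
the diagonal of $G^0\times_XG^0$ and its complement. Let $\widetilde E$ be
any resolution of the closure of this bundle in $E\times_XG$ that leaves
the bundle unchanged. Let $\Gamma_0,\Gamma_\infty\subset\widetilde E$ be
the closures of the two sections. The projections
\[
q\colon\widetilde E\to E,\qquad p\colon\widetilde E\to G
\]
are proper and surjective, $q$ is generically finite, and
$f\circ q=f\circ p$.

Take a small polydisc $P\subset G$ with coordinates $z_1,\dots,z_{n-1}$ in
which $F\cap P$ is a union of coordinate hyperplanes. On $P$ we have
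\[
\eta=h\prod_i z_i^{ma_i}\cdot
\Bigl(\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_{n-1}}{z_{n-1}}
\Bigr)^{\otimes m},
\]
where $h$ is a unit and $ma_i\in\mathbb Z$. The coherent sheaf
$p_*\mathcal O_{\widetilde E}(\Gamma_\infty-\Gamma_0)$ has rank one, so it
has a nonzero section $t$ on $P$. This is a meromorphic function on
$p^{-1}(P)$. On a general fiber it is a coordinate, with its zero on
$\Gamma_0$ and its pole on $\Gamma_\infty$. Omitting $p^*$, we have
\begin{equation}\label{eq-key}
q^*\sigma_E=h\prod_i z_i^{ma_i}\cdot
\Bigl(\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_{n-1}}{z_{n-1}}
\wedge\frac{dt}{t}\Bigr)^{\otimes m}.
\end{equation}
Indeed, along a general fiber of $p$ both sides generate
$\omega_{\widetilde E}(\Gamma_0+\Gamma_\infty)^{\otimes m}$, so their ratio
is constant on that fiber. The ratio is $1$, since both sides have residue
$\eta$ along $\Gamma_0$.

In particular, $q^*\sigma_E$ is meromorphic. Hence so is $\sigma_E$: since
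$q$ is proper and surjective, the local coefficient of $\sigma_E$ in
$\omega_E(G)^{\otimes m}$ becomes bounded after multiplication by a power
of an equation of $F$.
\end{step}

\begin{step}[The divisor $B_Y$]\label{step4}
Work in a chart with $Y=\{x_1\cdots x_k=0\}$ and $F=\{y_1\cdots y_l=0\}$.
Divide $f^*\sigma$ by a generator of $\omega_Y^{\otimes m}$. By
Step \ref{step3}, on each branch $\{x_i=0\}$ the quotient is a unit times a
Laurent monomial in $y_1,\dots,y_l$. Restricting to $\{x_i=x_j=0\}$ shows
that the monomials coincide and the units glue. So the divisor of
$f^*\sigma$ is a Cartier divisor $-mB_Y$, where $B_Y$ is supported in $F$
and has the form \eqref{eq-snc}. It does not depend on $\sigma$, and
\[
f^*\mathcal L\simeq\omega_Y^{\otimes m}(mB_Y).
\]
We have not yet used that $\Delta$ is effective or that $(X^\nu,\Theta)$ is
log canonical. For an $\mathbb R$-divisor $\Delta$, we can therefore apply
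this to each $\Delta_k$ in \eqref{eq-convex}, on the same $Y$. We obtain
divisors $B_k$ and put $B_Y=\sum r_kB_k$. Then $(Y,B_Y)$ is an analytic snc
pair, $B_Y$ is globally $\mathbb R$-Cartier, and
$K_Y+B_Y\sim_{\mathbb R}f^*(K_X+\Delta)$.

Suppose that $S$ is Stein. For each component $F_j$ of $F_M$, the coefficient
of $B_Y$ is constant along each connected component of $F_j\cap Y$. Choose
disjoint open neighborhoods of these connected components in $F_j$, and
delete the rest of $F_j$ from $M$. This does not change $Y$, and now
$B_Y=B|_Y$ with $\Supp B\subset F_M$. This proves (5).
\end{step}

\begin{step}[Coefficients and strata]\label{step5}
On the normalization of $Y'$, the divisor $\Xi$ of \ref{say-snc} is the
crepant pull-back of $\Theta$, and it has snc support. As $(X^\nu,\Theta)$
is log canonical, $B_Y|_{Y'}$ is a subboundary, and the strata of $(Y,B_Y)$
contained in $Y'$ map exactly onto the slc strata. Each component of $E$ has
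the same image as a component of $G$. To finish (1) and (3), we must show
that $B_E:=B_Y|_E$ is a subboundary and that the log canonical centers of
$(E,G+B_E)$ map onto slc strata.

Write $K_{\widetilde E}+\widetilde B=q^*(K_E+G+B_E)$. For a prime divisor
$Q\subset\widetilde E$, let $a(Q)$ be one minus its coefficient in
$\widetilde B$. Center $P$ at a general point of $p(Q)$. There $p(Q)$ is
smooth and lies in every component of $F|_G$ through that point. So we can
choose the coordinates with
\[
p(Q)\cap P=\{z_1=\dots=z_r=0\},\qquad F\cap P\subset\{z_1\cdots z_r=0\}.
\]
Let $b_i$ be the coefficient of $\{z_i=0\}$ in $B_Y|_G$. Then $b_i\leq1$,
because $B_Y|_{Y'}$ is a subboundary. We claim that
\begin{equation}\label{eq-ineq}
a(Q)\geq\sum_{i=1}^r(1-b_i)\ord_Q(p^*z_i).
\end{equation}
Both sides are affine in $\Delta$, so by \eqref{eq-convex} we may check this
in the setting of Step \ref{step3}. There $a_i=1-b_i$ and
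$a(Q)=1+\frac1m\ord_Q(q^*\sigma_E)$. At a general point of $Q=\{w=0\}$,
each factor of the wedge product in \eqref{eq-key} is a constant multiple of
$dw/w$ plus a holomorphic form. So the product has at most a simple pole
along $Q$, and \eqref{eq-ineq} follows.

Thus $a(Q)\geq0$. If $a(Q)=0$, then $b_1=\dots=b_r=1$. In that case $p(Q)$
is a stratum of $(Y,B_Y)$ contained in $Y'$, and so $f(q(Q))=f(p(Q))$ is an
slc stratum.

Now let $C$ be a component of $B_E$ with coefficient greater than one, or a
component of an intersection of components of $(G+B_E)^{=1}$. The divisor
$\widehat C$ over $C$ in the blow-up of $E$ along $C$ has log discrepancy
$a<0$ in the first case, and $a=0$ in the second. Choose $\widetilde E$ to
dominate this blow-up, and choose $Q$ mapping onto $\widehat C$. The
ramification formula gives $a(Q)=ea$, where $e\geq1$ is the ramification
index. Hence the first case does not occur, and in the second case
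$f(C)=f(q(Q))$ is an slc stratum. This proves (1) and (3).
\end{step}

\begin{step}[The direct image]\label{step6}
The divisor $A=\lceil-(B_Y^{<1})\rceil$ is effective and supported in $F$.
Let $s$ be a section of $f_*\mathcal O_Y(A)$ on an open set $U\subset X$.
By \eqref{eq-open}, it defines a holomorphic function on $U\setminus T$.
At a general point of an $(n-1)$-dimensional component of $T$, the space $X$
is smooth, so $f$ is an isomorphism near that point. There
$B_Y=\Delta\geq0$, and so $A=0$. Thus our function is holomorphic outside an
analytic subset of codimension at least two. It extends to $U$ because $X$
is $S_2$. The pull-back of the extension equals $s$, since $Y^0$ is dense
in $Y$. The map in (2) is also injective, because $f$ is surjective and $X$
is reduced.
\end{step}
This proves (2), and with it the theorem.
\end{proof}

\section{On non-Stein bases}\label{sec4}

This section is independent of Section \ref{sec3}. The example plays off
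two classical facts: line bundles on a two-dimensional shell need not
extend across the hole, while reflexive sheaves on a three-dimensional shell
always do. Put
\[
U=\{(x,y,z)\in\mathbb C^3\mid 1<\max(|x|,|y|,|z|)<2\}.
\]

\begin{thm}[Siu, see \cite{siu} and \cite{siu-book}]\label{thm-siu}
Every reflexive coherent sheaf on $U$ extends to a coherent sheaf on the
polydisc of radius $2$. In particular, it is generated by global sections.
\end{thm}

Let $X_1=S=\mathbb C^3\setminus\{0\}$ and $D=S\cap\{z=0\}$. Let $L$ be the
line bundle on $D$ with transition function $e^{1/(xy)}$ for the cover
$\{x\neq0\}$, $\{y\neq0\}$. This is the standard non-extendable line bundle
(compare \cite{serre}). Let $X_2\to D$ be the $\mathbb P^1$-bundle obtained
by adding a section at infinity to $L$. Its zero section is a copy of $D$
with normal bundle $L$. Glue $X_1$ and $X_2$ transversally along $D$.

The result is an snc threefold $X$, so $(X,0)$ is semi-log canonical. The
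identity of $X_1$ and the projection of $X_2$ define a proper morphism
$\pi\colon X\to S$. It is projective, because the section at infinity is a
$\pi$-ample Cartier divisor on $X$. From now on we replace $X$, $X_1$, $X_2$,
$D$, and $L$ with their restrictions over $U$.

\begin{lem}\label{lem-L}
The line bundle $L$ has no nonzero meromorphic section on $D$.
\end{lem}

\begin{proof}
Such a section $s$ is a pair of meromorphic functions, $s_1$ on
$D\cap\{x\ne0\}$ and $s_2$ on $D\cap\{y\neq0\}$, with $s_1=e^{1/(xy)}s_2$.
The forms $ds_1/s_1-d(1/(xy))$ and $ds_2/s_2$ glue to a closed meromorphic
form on $D$. By Levi's theorem it extends to the bidisc of radius $2$.
Its residue along each irreducible polar curve is constant. Such a curve is
not compact, so it meets $D$, where the residue is the order of $s$. Hence
the divisor of $s$ extends to the bidisc, where it is principal. Dividing
$s$ by a meromorphic function, we may assume that $s_1$ and $s_2$ are units.
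Then
\[
\frac{\partial_xs_1}{s_1}-\frac{\partial_xs_2}{s_2}=-\frac1{x^2y}.
\]
Expand in Laurent series on $\{1<|x|,|y|<2\}$. The first term has no negative
powers of $y$, and the second has no negative powers of $x$. This is a
contradiction.
\end{proof}

\begin{say}[Unipotent sheaves]
Coherent sheaves on the connected manifold $D$, taken modulo torsion
sheaves, form an abelian category. Every object has finite length, bounded
by its rank. We call a sheaf \emph{unipotent} if all its composition factors
in this category are isomorphic to $\mathcal O_D$. This class is closed under
subsheaves, quotients, and extensions. It is also closed under
$\mathcal Hom$, which is exact in both variables modulo torsion. A sheaf
generated by global sections at a general point is unipotent. A unipotent
line bundle has a nonzero meromorphic section, so $L^{-1}$ is not unipotent.
\end{say}

\begin{proof}[Proof of Theorem \ref{thm-example}]
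Suppose that $Y=\bigcup Y_i$ is an snc divisor on a manifold $M$ and that
$f\colon Y\to X$ is projective and surjective with connected fibers.
Let $C$ be a component of $Y$ or of some $Y_i\cap Y_j$. We call $C$
\emph{good} if $f_*(\mathcal A|_C)\otimes\mathcal O_D$ is unipotent for
every $\mathcal A\in\Pic(Y)$. We show that goodness spreads from the
components over $X_1$ until it forces $L^{-1}$ to be unipotent.

\setcounter{step}{0}
\begin{step}\label{ex-step1}
\emph{If $f(Y_i)=X_1$, then $Y_i$ is good.}

The sheaf $f_*(\mathcal A|_{Y_i})$ is torsion-free on $X_1=U$, so it agrees
with its double dual at a general point of $D$. The double dual is generated
by global sections, by Theorem \ref{thm-siu}.
\end{step}

\begin{step}\label{ex-step2}
\emph{If $Y_i$ is good and $C$ is a component of $Y_i\cap Y_j$ with
$f(C)=D$, then $C$ is good.}

Fix $\mathcal A$ and a point of $D$, and let $\mathcal H$ be a high power of
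an $f$-ample line bundle. By relative Serre vanishing, the restriction maps
from $Y_i$ onto $\mathcal F=f_*(\mathcal H|_C)$ and
$\mathcal G=f_*((\mathcal A\otimes\mathcal H)|_C)$ are surjective near that
point. Their cokernels are therefore torsion on $D$, so $\mathcal F$ and
$\mathcal G$ are unipotent. Near the same point $\mathcal H$ is
$f$-generated, so the multiplication map
$f_*(\mathcal A|_C)\to\mathcal Hom(\mathcal F,\mathcal G)$ is injective
there. Its kernel is torsion, and hence $f_*(\mathcal A|_C)$ is unipotent.
\end{step}

\begin{step}\label{ex-step3}
\emph{If $C$ is a good component of $Y_i\cap Y_j$ and $f(C)=f(Y_j)=D$,
then $Y_j$ is good.}

The normal bundle of $C$ in $Y_j$ is $\mathcal O_M(Y_i)|_C$, so it comes from
$\Pic(Y)$. This is where $M$ is used. Put
$\mathcal F_k=f_*(\mathcal A|_{Y_j}(-kC))$ for $k\geq0$. Then
\[
\mathcal F_k/\mathcal F_{k+1}\subset
f_*\bigl((\mathcal A\otimes\mathcal O_M(-kY_i))|_C\bigr)
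\]
is unipotent and torsion-free on $D$. Counting ranks, we see that the chain
$\mathcal F_k$ is eventually constant. Its last member consists of sections
vanishing to infinite order along $C$. The Stein factorization of $Y_j\to D$
is irreducible and finite over $D$, so $C$ maps onto it. Thus $C$ meets every
connected component of every fiber of $Y_j\to D$, and the last member of the
chain is zero. So $\mathcal F_0$ is unipotent.
\end{step}

\begin{step}
Choose a point of $D$ that lies on the image of a stratum of $Y$ only when
that image contains $D$. Such an image is $X_1$, $X_2$, or $D$. The fiber
over this point is connected. Take a shortest chain of components
$Y_0,\dots,Y_l$, with consecutive ones meeting in this fiber, such that
$f(Y_0)=X_1$ and $f(Y_l)=X_2$. Then $f(Y_i)=D$ for $0<i<l$, and each
$Y_{i-1}\cap Y_i$ has a component mapping onto $D$. By Steps
\ref{ex-step1}--\ref{ex-step3}, there is a good component $C$ of
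$Y_{l-1}\cap Y_l$ with $f(C)=D$.

Let $e>0$ be the multiplicity of $C$ in the pull-back of $D$ under
$Y_l\to X_2$. The inclusion
$(f|_{Y_l})^*\mathcal O_{X_2}(-D)\subset\mathcal O_{Y_l}(-eC)$ restricts to a
nonzero map on $C$. It gives a nonzero map
\[
L^{-1}\to f_*\bigl(\mathcal O_M(-eY_{l-1})|_C\bigr).
\]
The target is torsion-free and unipotent. Hence $L^{-1}$ is unipotent,
which contradicts Lemma \ref{lem-L}.
\end{step}
Finally, property (2) of Theorem \ref{thm-main} implies
$f_*\mathcal O_Y=\mathcal O_X$, so it forces $f$ to be surjective with
connected fibers. This gives the last assertion.
\end{proof}

\end{document}
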